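\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\X}{\mathcal{X}}
\newcommand{\DA}{\mathit{DA}}

\begin{document}

\title[Characterizing Deferred Acceptance]{Characterizing Deferred Acceptance:\\ A Proof by One Count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{Keywords}: Deferred acceptance, strategy-proofness, punctual choice axioms, size monotonicity.}

\begin{abstract}
We give a short, self-contained proof of the theorem of Do\u{g}an, Imamura, and Yenmez that turns a characterization of institutional choice rules into a characterization of the deferred-acceptance (DA) rule. One counting lemma shows both that DA is strategy-proof and that no other rule satisfies the axioms. The idea is to interrupt the algorithm at the step where an agent loses the contract she hopes to gain by misreporting. The proof relies on no earlier result in matching theory.
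\end{abstract}

\maketitle

\section{Introduction}

The case for the deferred-acceptance (DA) rule of \citet{gs62} often takes the form of a characterization: DA is the only rule with the properties that a policymaker asks for. \citet{diy22} provide a general source of such results. Suppose that each institution's choice rule is path independent, size monotonic, and pinned down by \emph{punctual} axioms, which constrain one choice problem at a time. Their main theorem says that the matching versions of these axioms, together with individual rationality and strategy-proofness, pin down DA.\footnote{For a recent application, see \citet{emy26}, where such axioms are called \emph{solitary}.}

Their proof translates the axioms into stability and then appeals to two theorems: DA is strategy-proof \citep{hm05}, and at most one rule is stable and strategy-proof \citep{hk17}. The translation is brief, so the difficulty lies in these two theorems, especially the first. The shortest complete route that we know of in the literature runs as follows. One shows that the DA outcome is the best stable matching for the agents. From this one deduces the rural hospitals theorem, by which all stable matchings match the same agents. Strategy-proofness is then obtained by passing through auxiliary reports \citep[Theorems 10 and 11]{hm05}, and uniqueness by letting an agent shorten her list, as in \citet{ab94}.\footnote{For one-to-one matching, strategy-proofness is due to \citet{df81} and \citet{roth82}. Other proofs in that setting use the blocking lemma \citep{gs85,dgs87}, or describe an agent's options by means of the institution-proposing algorithm \citep{ght22}. For results under weaker conditions on choice rules, see \citet{hkw21}, \citet{hk26}, and \citet{de26}.}

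In this paper, we replace that chain with one lemma (Lemma~\ref{lem:count}). Suppose that an agent can gain a contract by misreporting. Run DA on the true preferences, and stop at the step where this contract is rejected. Pool the proposals made so far with all the proposals made under the misreport, and let the institutions choose from the pool. Nobody receives more contracts than under the misreport, and the manipulator receives none. So the institutions choose fewer contracts from a larger set, which size monotonicity forbids. The same lemma also shows that, under any stable rule, an agent obtains her DA contract by listing it alone. This gives uniqueness.

The tools are old. Choosing from a union and counting the result is familiar from work on the lattice of stable matchings and on the rural hospitals theorem \citep{alkan02,fleiner03,hm05}. Examining a well-chosen step of the truthful run is familiar from the blocking lemma \citep{gs85}. Our contribution is to apply the count to an \emph{unfinished} run of DA and a stable matching for a \emph{different} preference profile, which makes the intermediate theorems unnecessary. We have not found this argument in the literature.

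Section~\ref{sec:model} sets out the model, and Section~\ref{sec:punctual} reviews punctual axioms. In Section~\ref{sec:DA}, we state the theorem and compare the proofs. Section~\ref{sec:app} records other consequences of the lemma. The proofs are in the Appendix.

\section{Model}\label{sec:model}

We use the model of \citet{diy22}. There are agents $\mathcal{A}$, institutions $\mathcal{I}$, and a finite set of contracts $\X$. Each contract $x$ names one agent, $\alpha(x)$, and one institution. For $S\subseteq\X$, we write $S_a$ and $S_i$ for the contracts in $S$ that name agent $a$ and institution $i$, respectively.

Agent $a$ has a linear order $R_a$ on $\X_a\cup\{\emptyset\}$, with strict part $P_a$. The null contract $\emptyset$ is not an element of $\X$ and stands for being unmatched. A contract $x\in\X_a$ is \emph{acceptable} if $x\mathrel{P_a}\emptyset$. A \emph{problem} is a profile $R=(R_a)_{a\in\mathcal{A}}$.

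A \emph{matching} is a set $X\subseteq\X$ with $|X_a|\le 1$ for every $a$. In preference comparisons, $X_a$ stands for its only element, or for the null contract if it has none. A \emph{matching rule} $\varphi$ selects a matching $\varphi(R)$ for every problem $R$.

\begin{definition}
A matching $X$ is \emph{individually rational} at $R$ if $X_a\mathrel{R_a}\emptyset$ for all $a$. A rule $\varphi$ is \emph{strategy-proof} if $\varphi_a(R)\mathrel{R_a}\varphi_a(R'_a,R_{-a})$ for all $R$, $a$, and $R'_a$.
\end{definition}

We say that a rule has a property of matchings if $\varphi(R)$ has that property at every $R$.

Institution $i$ has a \emph{choice rule} $C_i$, which selects a subset $C_i(S)$ of each $S\subseteq\X_i$. It may select several contracts of the same agent.

\begin{definition}
$C_i$ is \emph{path independent} if $C_i(S\cup T)=C_i(C_i(S)\cup T)$ for all $S,T\subseteq\X_i$. It is \emph{size monotonic} if $|C_i(S)|\le|C_i(U)|$ whenever $S\subseteq U\subseteq\X_i$.
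\end{definition}

For $S\subseteq\X$, put $C(S)=\bigcup_{i}C_i(S_i)$. The sets $\X_i$ partition $\X$, so $C$ inherits both properties from the rules $C_i$. Path independence gives the usual substitutes condition:
\begin{equation}\label{eq:sub}
C(U)\cap S\subseteq C(S)\qquad\text{whenever } S\subseteq U.
\end{equation}
Indeed, $C(U)=C(C(S)\cup(U\setminus S))\subseteq C(S)\cup(U\setminus S)$.

\section{Punctual Axioms and Stability}\label{sec:punctual}

A \emph{punctual axiom} $\phi_i$ specifies, for each $S\subseteq\X_i$, a family $\phi_i(S)$ of subsets of $S$. A choice rule $C_i$ satisfies it if $C_i(S)\in\phi_i(S)$ for every $S$. A set $\Phi_i$ of such axioms \emph{characterizes} $C_i$ if $C_i$ satisfies all of them and no other choice rule does.

The \emph{demand} at a matching $X$ and a problem $R$ is
\[
D(X,R)=\{x\in\X : x\mathrel{R_{\alpha(x)}}X_{\alpha(x)}\}.
\]
Note that $X\subseteq D(X,R)$.

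\begin{definition}
A matching $X$ satisfies the \emph{extension} of $\phi_i$ at $R$ if $X_i\in\phi_i(D(X,R)_i)$.
\end{definition}

\begin{definition}
A matching $X$ is \emph{stable} at $R$ if it is individually rational at $R$ and $C(D(X,R))=X$.\footnote{Under path independence, this is a standard reformulation of stability in terms of blocking pairs. We use only the form given here.}
\end{definition}

\section{Deferred Acceptance and the Characterization Theorem}\label{sec:DA}

The DA rule based on $C$ assigns to each problem $R$ the outcome $\DA(R)$ of the following procedure, which starts with no contract held.

\begin{quote}
\begin{center}\textbf{Deferred-Acceptance Algorithm}\end{center}
\noindent\textbf{Step $s\ge1$:} Every agent without a held contract proposes the best acceptable contract that she has not yet proposed, if one remains. Each institution $i$ applies $C_i$ to its held contracts together with its new proposals. It holds the chosen contracts and rejects the others. If nothing is rejected at this step, the algorithm ends and returns the held contracts.
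\end{quote}

The algorithm ends because $\X$ is finite and no contract is rejected twice.

\begin{theorem}[\citealp{diy22}]\label{thm:main}
For each $i\in\mathcal{I}$, let $C_i$ be a path-independent and size-monotonic choice rule characterized by a set $\Phi_i$ of punctual axioms. A matching rule is individually rational, is strategy-proof, and satisfies the extensions of all axioms in $(\Phi_i)_{i\in\mathcal{I}}$ if and only if it is the DA rule based on $C$.
\end{theorem}

The proof, in Appendix~\ref{app:main}, has three lemmas. The first two are routine, and the established route needs them as well: the axioms amount to stability, and DA is stable. The saving comes afterwards, as the table shows.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{1.3in}p{2.3in}p{1.7in}}
\hline
 & Established route & This paper\\
\hline
Agent optimality & A separate induction or a fixed-point theorem & No separate argument\\
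Counting & Rural hospitals theorem, deduced from optimality & Lemma~\ref{lem:count}, proved directly\\
Strategy-proofness & Auxiliary reports, with stability carried between profiles & Lemma~\ref{lem:count}, with no auxiliary report\\
Uniqueness & A further theorem, or optimality and rural hospitals again & Lemma~\ref{lem:count} again\\
\hline
\end{tabular}
\end{center}

\section{Applications}\label{sec:app}

The theorems from which the established route starts are by-products of the proof. So is the resistance of DA to manipulation by groups. None of the following is needed for Theorem~\ref{thm:main}.\footnote{These statements are known. See \citet{hm05} for (i) and (ii). For (iii), see \citet{dgs87} in the one-to-one case and \citet{hk09} in the case $Y=\DA(R')$.}

\begin{corollary}\label{cor}
Let every $C_i$ be path independent and size monotonic. Let $R$ and $R'$ be problems, and let $Y$ be stable at $R'$.
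\begin{itemize}
\item[(i)] If $R'=R$, then $\DA_a(R)\mathrel{R_a}Y_a$ for every agent $a$.
\item[(ii)] If $R'=R$, then $Y$ and $\DA(R)$ match the same agents.
\item[(iii)] If $R'\ne R$, then $\DA_a(R)\mathrel{R_a}Y_a$ for some agent $a$ with $R'_a\neq R_a$.
\end{itemize}
\end{corollary}

\section{Conclusion}

Each hypothesis of Theorem~\ref{thm:main} has a distinct role. Punctuality turns the axioms into stability. Path independence lets institutions reconsider old proposals without reviving a rejected one. Size monotonicity supplies one inequality, from which both strategy-proofness and uniqueness follow.

The count evaluates choice rules on a union of two sets of proposals, and this union need not arise in any run of DA. It therefore does not apply as it stands under conditions that restrict choices only on sets that do arise, such as those of \citet{hkw21} and \citet{hk26}. We leave open whether it can be adapted to them.

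\newpage
\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

We begin with the translation of the axioms. The argument is that of \citet{diy22}.

\begin{lemma}\label{lem:axioms}
A matching $X$ satisfies the extensions of $(\Phi_i)_{i\in\mathcal{I}}$ at $R$ if and only if $C(D(X,R))=X$.
\end{lemma}

\begin{proof}
Fix $i$ and let $T=D(X,R)_i$. If $X_i=C_i(T)$, then $X_i\in\phi_i(T)$ for all $\phi_i\in\Phi_i$. Conversely, if $X_i\in\phi_i(T)$ for all $\phi_i\in\Phi_i$, then resetting the value of $C_i$ at $T$ to $X_i$ gives a choice rule that satisfies $\Phi_i$. That rule must be $C_i$, so $X_i=C_i(T)$.
\end{proof}

It remains to show that a rule is stable and strategy-proof if and only if it is DA.

Call $S\subseteq\X$ a \emph{proposal set} at $R$ if $C(S)$ is a matching and each $S_b$ is a top segment of $R_b$. The latter means that agent $b$ ranks every contract in $S_b$ above all her other contracts and above the null contract. If $X$ is stable at $R$, then $D(X,R)$ is a proposal set at $R$, directly from the definitions. The algorithm provides further examples, by a standard argument.

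\begin{lemma}\label{lem:da}
Let $S^s$ be the set of contracts proposed in Steps $1,\dots,s$ at $R$. Then $C(S^s)$ is the set held after Step $s$, and $S^s$ is a proposal set at $R$. At the last step, $S^s=D(\DA(R),R)$, and $\DA(R)$ is stable at $R$.
\end{lemma}

\begin{proof}
Let $S^0$ be empty. If $C(S^{s-1})$ is held before Step $s$ and $N$ is the set of new proposals, then $C(C(S^{s-1})\cup N)=C(S^s)$ is held after it. This set is a matching, since an agent proposes only when she has no held contract. Agents propose acceptable contracts in order of preference, so $S^s$ is a proposal set. At the end, a matched agent has proposed exactly the contracts down to her own, and an unmatched agent has proposed all her acceptable contracts. Hence $S^s=D(\DA(R),R)$, and $\DA(R)=C(S^s)$ is stable.
\end{proof}

The next lemma is the count.

\begin{lemma}\label{lem:count}
Let $S$ be a proposal set at $R$, and let $Y$ be stable at $R'$. Suppose that every agent $b$ with $R'_b\neq R_b$ has a contract in $Y\cap S$. Then every agent with a contract in $Y\cap S$ has a contract in $C(S)$.
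\end{lemma}

\begin{proof}
Let $T=D(Y,R')$ and $Z=C(S\cup T)$. By \eqref{eq:sub},
\[
Z\cap S\subseteq C(S)\qquad\text{and}\qquad Z\cap T\subseteq C(T)=Y.
\]
We claim that $|Z_b|\le|Y_b|$ for every agent $b$.

\smallskip\noindent
\emph{Case 1} ($b$ has a contract in $Y\cap S$): Here $Z_b\cap T\subseteq Y_b\subseteq S$, so $Z_b\subseteq S$. Thus $Z_b$ lies in the matching $C(S)$, and $|Z_b|\le 1=|Y_b|$.

\smallskip\noindent
\emph{Case 2} ($b$ has no contract in $Y\cap S$): Her assignment in $Y$, null or not, lies outside the top segment $S_b$. So she prefers every contract in $S_b$ to it under $R_b=R'_b$, that is, $S_b\subseteq T$. Thus $Z_b\subseteq T$, and $Z_b\subseteq Y_b$.

\smallskip
Size monotonicity gives $|Z|\ge|C(T)|=|Y|$, so $|Z_b|=|Y_b|$ for every $b$. In Case 1, therefore, $Z_b$ is a nonempty subset of $C(S)$.
\end{proof}

\textit{If part:} DA is stable by Lemma~\ref{lem:da}. We show that, for all $R$, $a$, and $R'_a$,
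\begin{equation}\label{eq:bound}
\DA_a(R)\mathrel{R_a}Y_a\qquad\text{whenever $Y$ is stable at }(R'_a,R_{-a}).
\end{equation}
Strategy-proofness is the case $Y=\DA(R'_a,R_{-a})$.

Suppose that $Y_a\mathrel{P_a}\DA_a(R)$. Then $Y_a$ is an acceptable contract under $R_a$, and in the run at $R$ it is proposed and, at some Step $s$, rejected. After that step, $a$ has no held contract. So $a$ has a contract in $Y\cap S^s$ but none in $C(S^s)$, contradicting Lemma~\ref{lem:count}.

\medskip
\textit{Only if part:} Let $\varphi$ be stable and strategy-proof, and fix $R$ and $a$. By \eqref{eq:bound} with $R'_a=R_a$, we have $\DA_a(R)\mathrel{R_a}\varphi_a(R)$. It suffices to prove the reverse comparison. If $a$ is unmatched in $\DA(R)$, this is individual rationality.

Otherwise, let $x$ be her contract in $\DA(R)$. Let $\hat R$ be obtained from $R$ by making $x$ her only acceptable contract. Then $S=D(\varphi(\hat R),\hat R)$ is a proposal set at $\hat R$, and it contains her top choice $x$. Apply Lemma~\ref{lem:count} to this proposal set and to the matching $\DA(R)$, which is stable at $R$. Since $x\in\DA(R)\cap S$, agent $a$ has a contract in $C(S)=\varphi(\hat R)$. By individual rationality, that contract is $x$. Strategy-proofness now gives $\varphi_a(R)\mathrel{R_a}x$, as required. \qed

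\section{Proof of Corollary \ref{cor}}

Lemmas~\ref{lem:da} and~\ref{lem:count} and statement \eqref{eq:bound} use only path independence and size monotonicity.

Part (i) is \eqref{eq:bound} with $R'_a=R_a$.

For (ii), an agent matched in $Y$ is matched in $\DA(R)$, by (i) and the individual rationality of $Y$. Conversely, (i) gives $\DA(R)\subseteq D(Y,R)$. Applying Lemma~\ref{lem:count} to the proposal set $D(Y,R)$ and the stable matching $\DA(R)$ shows that every agent matched in $\DA(R)$ is matched in $Y$.

For (iii), suppose that $Y_a\mathrel{P_a}\DA_a(R)$ for every $a$ with $R'_a\ne R_a$. Each of these agents has a contract in $Y$ that is rejected in the run at $R$. Let $s$ be the last step at which one of these contracts is rejected. All of them lie in $Y\cap S^s$, yet an agent who loses hers at Step $s$ has no contract in $C(S^s)$. This contradicts Lemma~\ref{lem:count}. \qed

\end{document}
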